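# A Direct Computation of Selmer Groups of Hecke Characters at Supersingular Primes

Claude

*Autonomous unpublished manuscript*

## Contents

1. Introduction
2. Notations and Conventions
3. Background
4. Bounding Selmer Groups

## 1 Introduction

The class number formula and the conjecture of Birch and Swinnerton-Dyer both say that an $L$-value measures a Selmer group. Bloch and Kato [BK] predicted such a relation for every motive. For powers of the Grössencharacter of a CM elliptic curve the relation is known, but at supersingular primes its proof has depended on two-variable Iwasawa theory and on Kato's explicit reciprocity law. We give a proof which takes neither as an input.

Let $K$ be an imaginary quadratic field and $E/K$ an elliptic curve with complex multiplication by $\mathcal O_K$. Let $\psi$ be its Grössencharacter and $\Omega\mathcal O_K$ the period lattice of a minimal model. Write $T_k$ for the $k$-th tensor power of the $p$-adic Tate module over $\mathcal O_K\otimes\mathbb Z_p$, and put $V_k=T_k[1/p]$ and $A_k=V_k/T_k$.

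**Theorem 1.0.1**
*Let $p$ be an odd prime, inert in $K$, at which $E$ has good reduction. Suppose that $1\le k<p^2$ and $p+1\nmid k$. Then*
$$\#H^1_f(K,A_k)=\left(\frac{L(\overline\psi^k,k)\,L(\psi^k,k)}{\overline\Omega^k\,\Omega^k}\right)_p .$$
*In particular, the Selmer group is infinite exactly when $L(\overline\psi^k,k)=0$.*

This contains the main theorem of Dee [Dee, Theorems 1.0.1 and 4.3.3], whose standing hypotheses are that $p$ is inert, $p\ge5$ and $p>k$. We do not discuss the applications to Chow groups given there.

The case $k=1$ is due to Rubin [Ru1], and was extended by Burungale and Flach [BF]. Higher powers were treated by Kato [Ka1], Han [Han] and Dee. All these proofs descend from the main conjecture [Ru1, JLK] and apply an explicit reciprocity law. Dee's descent also needs structure theorems of Wintenberger, Greenberg and Perrin-Riou.

Our argument rests on two observations.

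The first is that the $p$-adic character of $\psi^k$ can be joined to a character of finite order by a family over $\mathbb Z_{p^2}[[s]]$. This family does not come from a $\mathbb Z_p$-extension. Along it, the quotient of the elliptic unit class by a vector of minors is a meromorphic function $f(s)$. Kolyvagin's argument gives $|f|\le1$, and the class number formula gives $|f(0)|=1$. Hence $|f|=1$ everywhere. No Iwasawa modules, pseudo-null submodules or control theorems occur. We need Kolyvagin's inequality only for generic characters, where it has a short proof.

The second is that at $p$ we only need to know that one explicit class is crystalline. For $k<p^2-1$ this is a calculation modulo the $(k+1)$-st power of a Lubin–Tate parameter. No exponential map is involved.

Several ideas are borrowed.

- The induction in Section 4.2 is Kolyvagin's, as presented in [Ru3]. That book also derives the local behaviour of derivative classes from norm relations alone.
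- Recovering a divisibility from specialisations follows Mazur–Rubin [MR, §5.3] and Ochiai [Och].
- Turning a divisibility into an equality by the class number formula is the classical device of [Ru1, JLK].
- Section 4.1 shortens, in the case we need, Fontaine's method [Fo2] of combining the field of norms with Witt's residue formula. Schneider and Venjakob [ScV] carried that method over to Lubin–Tate groups; see also [SaV].

Besides class field theory and Galois duality, we quote only the standard facts listed in Sections 2 and 3. No lemma of [Dee] and no general Euler system theorem is used.

## 2 Notations and Conventions

Algebraic numbers are viewed in $\mathbb C$ and in $\overline{\mathbb Q}_p$ through fixed embeddings. Put $(x)_p=p^{v_p(x)}$ and $(0)_p=\infty$. Frobenius elements are arithmetic. All $L$-functions are primitive, unless a subscript indicates omitted Euler factors.

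Write $K(\mathfrak n)$ for a ray class field, and $G_\Sigma$ for the Galois group of the maximal extension of $K$ unramified outside $\Sigma$. Over a discrete valuation ring with uniformiser $\varpi$, $\operatorname{len}$ denotes length. For an element $z$ of a free module, $\operatorname{ind}z$ is the supremum of the $j$ such that $\varpi^j$ divides $z$. Both may be infinite.

Put $F=K_p$, $\mathcal O=\mathcal O_F$, $q=p^2$ and $\pi=\psi(p)$. Our hypotheses give $k\le q-2$ and $p\nmid\#\mathcal O_K^\times$. Let $\mathfrak f$ be the conductor of $\psi$. Let $\kappa:G_K\to\mathcal O^\times$ give the action on the Tate module, so that $T_k=\mathcal O(\kappa^k)$. We use the following facts from complex multiplication [Ru2, §5], [dS, II.1].

- $K$ has class number one, and $\kappa(\mathrm{Fr}_\ell)=\psi(\ell)$ for $\ell\nmid p\mathfrak f$.
- $N_{F/\mathbb Q_p}\circ\kappa$ is the cyclotomic character, and $\kappa(I_v)\subset\mathcal O_K^\times$ for $v\ne p$.
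- The formal group $\hat E$ is a Lubin–Tate group for $\pi$. So $K_n=K(E[p^n])$ is totally ramified at $p$, with Galois group $(\mathcal O/p^n)^\times$.
- $K(E[\mathfrak f])=K(\mathfrak f)$ and $K(\mathfrak fp^n)=K(\mathfrak f)K_n$.

The group $H^1_f(K,A_k)$ consists of the classes lying, at each $v$, in the image of $H^1_f(K_v,V_k)$. The latter is the unramified subspace for $v\neq p$, and the kernel of the map to $H^1(F,B_{cris}\otimes_{\mathbb Q_p}V_k)$ for $v=p$.

## 3 Background

### 3.1 $p$-adic Theory

Choose a parameter $X$ on $\hat E$ such that $[\pi](X)=\pi X+X^q$ and $dX$ agrees at the origin with the invariant differential. Let $t=t(X)$ be the logarithm. Since $[\zeta](X)=\zeta X$ for $\zeta\in\mu_{q-1}$,
$$t\equiv X,\qquad [a](X)\equiv aX\pmod{X^q}\qquad(a\in\mathcal O^\times).\tag{1}$$
In any $\mathcal O$-algebra,
$$u\equiv u'\pmod p\quad\Longrightarrow\quad[\pi^j](u)\equiv[\pi^j](u')\pmod{p^{j+1}}.\tag{2}$$

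Choose $\omega_n$ with $[\pi](\omega_{n+1})=\omega_n$ and $\omega_0=0\ne\omega_1$. Put $F_n=F(\omega_n)$ and $F_\infty=\bigcup F_n$. The $\omega_n$ define an element $\omega$ of $\mathcal O_{C^\flat}=\varprojlim_{u\mapsto u^q}\mathcal O_{\mathbb C_p}/p$, with Teichmüller lift $\tilde\omega\in A_{inf}=W(\mathcal O_{C^\flat})$. Write $\varphi_0$ for the absolute Frobenius and $\varphi=\varphi_0^2$.

The element $x=\lim[\pi^n](\varphi^{-n}\tilde\omega)$ lies in the kernel of $A_{inf}\to\mathcal O_{\mathbb C_p}$. It satisfies [Col, §9]
$$x\equiv\tilde\omega \pmod p,\qquad \varphi x=[\pi](x),\qquad \tau x=[\kappa(\tau)](x)\quad(\tau\in G_F).$$

**Fact 3.1.1** (Period rings [Fo1], [BK, 3.8.4]). The ring $A_{cris}$ is $p$-adically complete and contains $x^p/p$. The ring $B_{cris}$ is a domain on which $\varphi_0$ is injective. A generator of a $G_F$-stable $\mathbb Q_p$-line in $B_{cris}$ is invertible. Finally $\dim_FH^1_f(F,V_k)=1$, because $V_k$ is crystalline with Hodge–Tate weights $k$ and $0$ and has no invariants.

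**Fact 3.1.2** (Field of norms [Win], [Lau]). The action on $C^\flat$ identifies $G_{F_\infty}$ with the absolute Galois group of $\mathbf E=\mathbb F_q((\omega))$. Suppose $g\in\mathcal O[[X]]^\times$ has norm-compatible values $g(\omega_n)$. Then the local Artin symbol of $\bar g(\omega)\in\mathbf E^\times$ maps to that of $g(\omega_n)\in F_n^\times$ for each $n\ge1$.

**Fact 3.1.3** (Witt's formula [Witt], [Th]). Let $\mathrm{gh}:W(\mathbf E)\to(\mathcal O/p^{2j+1})((X))$ be the ghost component $(a_i)\mapsto\sum_{i\le2j}p^i\hat a_i^{\,p^{2j-i}}$, where the $\hat a_i$ are lifts. It is an $\mathcal O$-algebra map sending $\tilde\omega$ to $X^{q^j}$. Suppose $\beta\in W(\mathbf E^{sep})$ satisfies $\varphi\beta-\beta=a\in W(\mathbf E)$. If $g\in\mathcal O[[X]]^\times$ and $\tau$ is the Artin symbol of $\bar g(\omega)$, then
$$\tau\beta-\beta\equiv\operatorname{Res}\big(\mathrm{gh}(a)\,dg/g\big)\pmod{p^{2j+1}},$$
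up to a sign depending only on the normalisation of the symbol.

The formula is usually stated for $\varphi_0$, with a trace to $\mathbb Z_p$ on the right. Our form follows by applying that one to $\zeta\beta+\varphi_0(\zeta\beta)$ for all $\zeta\in\mathcal O$.

### 3.2 The Galois representations

Let $\chi$ be the Teichmüller lift of $\kappa^k\bmod p$. It cuts out a cyclic extension $M/K$, totally ramified at $p$, whose group $G$ has order dividing $q-1$. The hypothesis $p+1\nmid k$ says that
$$\#G\nmid p-1.\tag{3}$$
Let $\mathfrak m$ be the conductor of $M/K$ and $S$ its set of prime divisors. Then $\kappa^k$ is ramified exactly at $S$. Let $\Xi$ be the set of faithful characters $G\to\mathcal O^\times$.

Let $B$ be a complete Noetherian local $\mathcal O$-algebra with finite residue field. Let $\eta:G_K\to B^\times$ be congruent to some $\xi\in\Xi$ modulo the maximal ideal, and put $T(\eta)=B(1)\otimes\eta^{-1}$. When $B$ is the ring of integers $R$ of a finite extension of $F$, and $\eta$ is unramified outside $S$, put
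$$A(\eta)=(R[1/p]/R)(\eta),\qquad \mathrm{Sh}(\eta)=\ker\big(H^1(G_S,A(\eta))\to H^1(F,A(\eta))\big).$$

By (3), the residual representations $\bar T$ and $\bar A$ of $T(\eta)$ and $A(\eta)$ are ramified at every $v\in S$. This has three consequences.

**(a)** Modules built from $\bar T$ or $\bar A$ have no invariants, either globally or at $v\in S$. So $H^1$ is left exact on them.

**(b)** By local duality and the local Euler characteristic, their $H^2(K_v,\cdot)$ vanishes for $v\in S$, and their $H^1(K_v,\cdot)$ vanishes for $v\in S\setminus\{p\}$. So by Poitou–Tate duality, $\mathrm{Sh}(\eta)$ is the Pontryagin dual of $H^2(G_S,T(\eta))$.

**(c)** For $\eta$ unramified outside $S$, the complex $R\Gamma(G_S,T(\eta))$ is perfect and commutes with change of $B$ [FK, 1.6.5]. By Tate's Euler characteristic formula, the cohomology of $\bar T$ has dimensions $0,r+1,r$ in degrees $0,1,2$, for some $r$. So the complex is represented by a matrix $B^{r+1}\to B^r$ in degrees $1$ and $2$.

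We now define the family. Write $1+p\mathcal O=u_1^{\mathbb Z_p}\times u_2^{\mathbb Z_p}$ with $N_{F/\mathbb Q_p}u_1=1$, and put $\Lambda=\mathcal O[[s]]$. Let $\nu:G_K\to\Lambda^\times$ be the composite of $\kappa$, the projection to $1+p\mathcal O$, and the homomorphism
$$u_i\longmapsto 1+s\,(u_i^k-1)/p .$$
It is unramified outside $p$. Write $\nu_\alpha$ for its value at $s=\alpha$, where $\alpha\in\overline{\mathbb Q}_p$ and $|\alpha|<1$. Then
$$\nu_0=1,\qquad\chi\nu_p=\kappa^k.$$
Fix $\gamma_0\in I_p$ with $\kappa(\gamma_0)=u_1$. It fixes $M$ and $\mu_{p^\infty}$. Call $\alpha$ *generic* if $\nu_\alpha(\gamma_0)$ is not a root of unity. Only countably many $\alpha$ are not generic.

### 3.3 Elliptic units

Fix an ideal $\mathfrak a$ prime to $6p\mathfrak f$ such that $\psi(\mathfrak a)$ generates $(\mathcal O/p)^\times$. By (3),
$$N\mathfrak a-\xi(\mathfrak a)^{-1}\ \ (\xi\in\Xi)\quad\text{and}\quad N\mathfrak a-\psi(\mathfrak a)^k\quad\text{lie in }\mathcal O^\times.\tag{4}$$

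Let $\theta$ be the rational function on $E/K$ with divisor $N\mathfrak a\,(O)-E[\mathfrak a]$ which is invariant under the norm maps of all endomorphisms prime to $\mathfrak a$ [Ka2, §15.4]. Its twelfth power is the function $\Theta$ of [dS, II.2] and [Ru2, §7].

For $\mathfrak n=(n)$ divisible by $p$ and prime to $\mathfrak a$, put $\theta_{\mathfrak n}=\theta(\Omega/n)$. This is an element of $K(\mathfrak n)$ and a unit away from $p$. The values of $\theta$ at points with annihilator $\mathfrak n$ are its conjugates.

**Fact 3.3.1** (Norm relations [dS, II.2.5], [Ka2, §15.5]). For a prime $\ell\nmid\mathfrak a$, the norm of $\theta_{\mathfrak n\ell}$ to $K(\mathfrak n)$ is $\theta_{\mathfrak n}$ if $\ell\mid\mathfrak n$, and $\theta_{\mathfrak n}^{1-\mathrm{Fr}_\ell^{-1}}$ otherwise.

**Fact 3.3.2** (Kronecker's limit formula [dS, II.5.1], [Ka2, §15.5]). For $\xi\in\Xi$,
$$\sum_{\sigma\in G(K(\mathfrak m)/K)}\xi(\sigma)\log|\sigma\theta_{\mathfrak m}|^2=-\big(N\mathfrak a-\xi(\mathfrak a)^{-1}\big)L'(\xi,0).$$

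**Fact 3.3.3** (Eisenstein series [CW], [Ru2, §7]). Let $\mathfrak f=(f_0)$ and let $P_{\mathfrak f}$ be the point $\Omega/f_0$. The function
$$g_E(P)=\prod_{\sigma\in G(K(\mathfrak f)/K)}\theta(P+\sigma P_{\mathfrak f})$$
is defined over $K$, and its expansion at the origin lies in $\mathcal O[[X]]^\times$. Moreover
$$\frac1{(k-1)!}\Big(\frac d{dt}\Big)^k\log g_E\Big|_{t=0}=(-1)^{k-1}f_0^k\,\big(N\mathfrak a-\psi(\mathfrak a)^k\big)\,\Omega^{-k}L_{\mathfrak f}(\overline\psi^k,k).$$

Suppose that $\eta$ factors through $G(K(\mathfrak np^\infty)/K)$. If $B$ is finite, let $z_{\mathfrak n}(\eta)\in H^1(K,T(\eta))$ be the corestriction of the Kummer class $\theta_{\mathfrak np^j}\otimes1$, for any large $j$. For general $B$, pass to the limit over finite quotients. The class is unramified outside $\mathfrak n$ and commutes with change of $B$. By Fact 3.3.1,
$$z_{\mathfrak n\ell}(\eta)=\begin{cases}z_{\mathfrak n}(\eta)&\ell\mid\mathfrak n,\\ (1-\eta(\mathrm{Fr}_\ell)^{-1})\,z_{\mathfrak n}(\eta)&\ell\nmid\mathfrak n.\end{cases}\tag{5}$$
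We abbreviate $z_{\mathfrak m}(\eta)\in H^1(G_S,T(\eta))$ to $z(\eta)$.

## 4 Bounding Selmer Groups

### 4.1 The local condition at $p$

**Proposition 4.1.1**
*There is a class $c\in H^1(F,T_k)$ with the following properties.*

1. *$c$ is nonzero modulo $p$.*
2. *$c$ spans $H^1_f(F,V_k)$.*
3. *Suppose $g\in\mathcal O[[X]]^\times$ satisfies $\prod_{v\in\hat E[p]}g(X+_{\hat E}v)=g([\pi](X))$. Then, modulo $p^n$, the value of $c$ on the Artin symbol of $g(\omega_n)\in F_n^\times$ is*
$$\pm\frac1{(k-1)!}\Big(\frac d{dt}\Big)^k\log g\,\Big|_{t=0}.$$

*Proof:* Choose $w\in A_{inf}$ with
$$\varphi w=(\pi+x^{q-1})^k(w+1).$$
This is possible by successive approximation modulo powers of $p$, since each step asks for a root of a monic polynomial over $\mathcal O_{C^\flat}$. Then $y=w/x^k\in W(C^\flat)$ satisfies $\varphi y-y=x^{-k}$.

Let $\tau\in G_F$ and $a=\kappa(\tau)$. By (1) and $k\le q-2$, the element $h=a^k(\tau x)^{-k}-x^{-k}$ lies in $x\mathcal O[[x]]$. The series $\sum_{i\ge0}\varphi^ih$ converges there, and $a^k\tau y-y+\sum\varphi^ih$ is fixed by $\varphi$. Hence
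$$a^k\tau y-y\in c(\tau)+x\mathcal O[[x]]\tag{6}$$
for a unique $c(\tau)\in\mathcal O$. It follows that $c$ is a continuous cocycle with values in $T_k$. On $G_{F_\infty}$ we have $h=0$, so $c(\tau)=\tau y-y$ there.

*Proof of 1.* The equation $Y^q-Y=\omega^{-k}$ has no root in $\mathbf E$, because $q\nmid k$. So $c\bmod p$ is a nonzero homomorphism on $G_{F_\infty}$.

*Proof of 2.* Put $I=x^{k+1}B^+_{cris}$ and $\Phi=\pi^{-k}\varphi$. We have
$$\Phi(x^{k+1}b)=x^{k+1}\cdot\pi\,(1+x^{q-1}/\pi)^{k+1}\varphi(b),$$
and $x^{q-1}/\pi\in A_{cris}$. So $\Phi$ maps $x^{k+1}A_{cris}$ into $p\,x^{k+1}A_{cris}$, and $1-\Phi$ is bijective on $I$.

Since $x^{q-1}\in I$, the definition of $w$ together with (1) and (6) gives
$$\Phi x^k\equiv x^k,\quad\Phi w\equiv w+1,\quad\tau x^k\equiv a^kx^k,\quad\tau w\equiv w+c(\tau)x^k\pmod I.$$
Thus there are unique $e\equiv x^k$ and $w'\equiv w$ modulo $I$ with $\Phi e=e$ and $\Phi w'=w'+1$. By uniqueness,
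$$\tau e=a^ke,\qquad\tau w'=w'+c(\tau)e.$$

As $x$ is not a unit of $B_{cris}^+$, we have $e\ne0$. The element $e\,\varphi_0(e)$ spans a $G_F$-stable $\mathbb Q_p$-line, so $e$ is invertible in $B_{cris}$. Then $b=w'/e$ satisfies $a^k\tau b-b=c(\tau)$.

The module $B_{cris}\otimes_{\mathbb Q_p}V_k$ has one summand for each automorphism of $F$. The elements $b$ and $\varphi_0b$ trivialise $c$ in these two summands. So $c\in H^1_f(F,V_k)$. It spans this line by part 1, as $H^1(F,T_k)$ is torsion-free by 3.2(a).

*Proof of 3.* The values $g(\omega_n)$ are norm-compatible. By Fact 3.1.2 it suffices to compute $c(\tau)$, where $\tau$ is the Artin symbol of $\bar g(\omega)$.

Fix $j$. We have $c(\tau)=\tau\varphi^jy-\varphi^jy$, and by (2)
$$(\varphi-1)\varphi^jy=[\pi^j](x)^{-k}\equiv[\pi^j](\tilde\omega)^{-k}\pmod{p^{j+1}}.$$
The right side lies in $W(\mathbf E)$. Witt's formula, followed by (2) again, gives
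$$\pm c(\tau)\equiv\operatorname{Res}\Big([\pi^j](X^{q^j})^{-k}\frac{dg}g\Big)\equiv\operatorname{Res}\Big([\pi^{2j}](X)^{-k}\frac{dg}g\Big)\pmod{p^{j+1}}.$$

In the last expression $[\pi^{2j}](X)^{-k}$ is expanded in powers of $X^{-1}$. So this residue is the sum of the residues at the points of $\hat E[p^{2j}]$. Translate each point to the origin and use the hypothesis on $g$. The sum becomes
$$\operatorname{Res}_{X=0}\Big([\pi^{2j}](X)^{-k}\,d\log g([\pi^{2j}](X))\Big)=\operatorname{Res}_{X=0}\big(X^{-k}\,d\log g\big).$$
By (1), $X^{-k}-t^{-k}$ is regular at the origin, so we may replace $X^{-k}$ by $t^{-k}$. Letting $j\to\infty$ proves part 3. $\square$

### 4.2 Kolyvagin's inequality

**Proposition 4.2.1**
*Let $\xi\in\Xi$, let $\alpha$ be generic, and let $\eta=\xi\nu_\alpha$, with values in the ring of integers $R$ of $F(\alpha)$. Then $\operatorname{len}\mathrm{Sh}(\eta)\le\operatorname{ind}z(\eta)$.*

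We may assume $z(\eta)\ne0$. Write $T=T(\eta)$ and $A=A(\eta)$. Let $\gamma=\gamma_0^{p^i}$ and $P=1-\eta(\gamma)^{-1}$. Since $\alpha$ is generic, $P\ne0$, and its valuation $n$ in $R$ tends to infinity with $i$. Take $n>\operatorname{ind}z(\eta)$, and choose $N$ with $p^N\in P^2R$.

Call a prime $\ell\nmid\mathfrak{am}$ *admissible* if
$$N\ell\equiv1\pmod{p^N},\qquad\eta(\mathrm{Fr}_\ell)^{-1}\equiv1-P\pmod{P^2}.$$
For such $\ell$, the field $K(\ell)$ provides a homomorphism $\epsilon_\ell:G_K\to\mathbb Z/p^N$, ramified only at $\ell$, and an element $\sigma_\ell\in I_\ell$ with $\epsilon_\ell(\sigma_\ell)=1$.

For a finite set $Q$ of admissible primes put
$$B_Q=(R/P^2)[y_\ell:\ell\in Q]/(y_\ell^2),\qquad\eta_Q=\eta\prod_{\ell\in Q}(1-\epsilon_\ell y_\ell),\qquad y_Q=\prod_{\ell\in Q}y_\ell,$$
and let $z_Q=z_{\mathfrak m\prod\ell}(\eta_Q)$. Multiplication by $y_Q$ embeds $T/P$ in $T(\eta_Q)/P$.

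**Lemma 4.2.2** *There is a unique $d_Q\in H^1(G_{S\cup Q},T/P)$ with $z_Q\equiv y_Qd_Q\pmod P$. Suppose $\ell\notin Q$ is admissible and $\epsilon_{\ell'}(\mathrm{Fr}_\ell)=0$ for all $\ell'\in Q$. Then*
$$d_{Q\cup\{\ell\}}(\sigma_\ell)=-d_Q(\mathrm{Fr}_\ell).$$

*Proof:* We use induction on $Q$. For $\ell\in Q$, relation (5) shows that modulo $(P,y_\ell)$ the class $z_Q$ is $z_{Q\setminus\{\ell\}}$ times an element of the ideal generated by the other $y_{\ell'}$. By induction this product is zero. The first assertion now follows from 3.2(a), applied to the exact sequence
$$0\to T/P\xrightarrow{\,y_Q\,}T(\eta_Q)/P\to\bigoplus_{\ell\in Q}T(\eta_{Q\setminus\{\ell\}})/P .$$

For the second, write $y=y_\ell$ and $\sigma=\sigma_\ell$. Choose a Frobenius element $\phi\in G_{K_\ell}$ with $\epsilon_\ell(\phi)=0$. On $T(\eta_{Q\cup\{\ell\}})$, $\sigma$ acts as $1+y$ and $\phi$ acts as $1-P$.

By (5), $z_{Q\cup\{\ell\}}\equiv Pz_Q\pmod y$. So it is represented by a cocycle $Z=PZ_0+yZ_1$, where $Z_0$ and $Z_1$ take values in $T(\eta_Q)$, and $Z_0$ represents $z_Q$ and vanishes on $I_\ell$.

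Consider the affine action $m\mapsto\tau m+Z(\tau)$. The image of $I_\ell$ is killed by $p^N$, which divides $N\ell-1$. So $\sigma$ and $\phi$ commute in this action, that is, $(\phi-1)Z(\sigma)=(\sigma-1)Z(\phi)$. This reads
$$-PyZ_1(\sigma)=PyZ_0(\phi).$$
The module is free over $R/P^2$, so $Z_1(\sigma)\equiv-Z_0(\phi)\pmod P$.

Modulo $P$, the cocycles $Z_1$ and $Z_0$ represent $y_Qd_{Q\cup\{\ell\}}$ and $y_Qd_Q$, and $G_{K_\ell}$ acts trivially on their values. The formula follows. $\square$

*Proof of Proposition 4.2.1:* Say that an element has *order* $j$ if its annihilator is $\varpi^jR$. The class $d_\emptyset$ has order $n_0=n-\operatorname{ind}z(\eta)>0$. Put $Y_0=\mathrm{Sh}(\eta)[\varpi^{n_0}]$. By 3.2(a) and (b), this is a group of classes in $H^1(G_S,A[\varpi^{n_0}])$ which are trivial at all primes of $S$. It is finite.

Suppose that admissible primes $\ell_1,\dots,\ell_i$ have been chosen. Put $d_i=d_{\{\ell_1,\dots,\ell_i\}}$, and suppose its order $n_i$ is at least $n_0$. By 3.2(a), $d_i$ comes from a class $d_i'\in H^1(K,T/\varpi^{n_i})$ whose reduction $\bar d_i\in H^1(K,\bar T)$ is nonzero. Let
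$$Y_i=\{b\in Y_0: b(\mathrm{Fr}_{\ell_1})=\dots=b(\mathrm{Fr}_{\ell_i})=0\}.$$
If $Y_i\ne0$, choose a nonzero $\bar b\in Y_i[\varpi]\subset H^1(K,\bar A)$.

An abelian group acting through a nontrivial character has no cohomology. Hence $\bar d_i$ and $\bar b$ restrict to nonzero homomorphisms on $G_{K^{ab}}$. For $\tau\in G_{K^{ab}}$, each of the equations $\bar d_i(\tau\gamma)=0$ and $\bar b(\tau\gamma)=0$ holds on at most one coset of a subgroup of index at least $p>2$. So some $\tau$ satisfies neither.

By Chebotarev's theorem, choose a new prime $\ell=\ell_{i+1}$ whose Frobenius equals $\tau\gamma$ on a sufficiently large finite extension. Then $\ell$ is admissible, and $\epsilon_{\ell_j}(\mathrm{Fr}_\ell)=0$ for $j\le i$ because $\gamma\in I_p$. Moreover $d_i(\mathrm{Fr}_\ell)$ has order $n_i$, and $Y_{i+1}\ne Y_i$.

By Lemma 4.2.2, $d_{i+1}(\sigma_\ell)$ has order $n_i$. So $n_{i+1}\ge n_i$, and $d'_{i+1}(\sigma_\ell)\in T/\varpi^{n_{i+1}}$ is $\varpi^{n_{i+1}-n_i}$ times a generator.

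Now let $b\in Y_i$. The local pairings of $d'_{i+1}$ with $b$ sum to zero. They vanish at $S$ and at $\ell_1,\dots,\ell_i$, where $b$ is trivial. They also vanish at the primes where both classes are unramified. The remaining pairing, at $\ell$, is $d'_{i+1}(\sigma_\ell)\,b(\mathrm{Fr}_\ell)$ up to a unit. Hence $\varpi^{n_{i+1}-n_i}b(\mathrm{Fr}_\ell)=0$, and
$$\operatorname{len}(Y_i/Y_{i+1})\le n_{i+1}-n_i .$$

The process ends with $Y_i=0$. Summing gives $\operatorname{len}Y_0\le n-n_0=\operatorname{ind}z(\eta)$. Let $n\to\infty$. $\square$

### 4.3 Characters of finite order

**Proposition 4.3.1**
*For $\xi\in\Xi$ the group $\mathrm{Sh}(\xi)$ is finite, and*
$$\sum_{\xi\in\Xi}\operatorname{ind}z(\xi)=\sum_{\xi\in\Xi}\operatorname{len}\mathrm{Sh}(\xi).$$

*Proof:* A superscript $\xi$ denotes the $\xi$-eigenspace after tensoring with $\mathcal O$. Each $\xi\in\Xi$ is ramified throughout $S$, so the group of divisors of $M$ supported above $S$ has no $\xi$-part. Restriction to $M$, Kummer theory and class field theory therefore give
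$$H^1(G_S,T(\xi))=(\mathcal O_M^\times)^\xi,\qquad\operatorname{len}\mathrm{Sh}(\xi)=\operatorname{len}\mathrm{Cl}_M^\xi .$$
The class $z(\xi)$ becomes $\sum_\sigma\sigma u\otimes\xi(\sigma)^{-1}$, where $u=N_{K(\mathfrak m)/M}\theta_{\mathfrak m}$. By (3), $\mu_M^\xi=0$.

The ring $\mathbb Z_{(p)}[G]$ is a product of principal ideal domains. So by Dirichlet's unit theorem, $U=(\mathcal O_M^\times/\mu_M)\otimes\mathbb Z_{(p)}$ is generated over it by one unit $\varepsilon$. For an intermediate field $M'$, the norm of $\varepsilon$ generates the corresponding module for $M'$.

For a nontrivial character $\xi$ of $G$, put $\rho(\xi)=\sum_\sigma\xi(\sigma)\log|\sigma\varepsilon|^2$. By the group determinant formula [Wa, Lemma 5.26], the regulator of $M'$ equals $\prod\rho(\xi)$ up to $\mathbb Z_{(p)}^\times$. Here $\xi$ runs over the nontrivial characters of $G(M'/K)$. By the class number formula, the product of $L'(\xi,0)/\rho(\xi)$ over these characters is a rational number of valuation $v_p(h_{M'}/\#\mu_{M'})$. Möbius inversion over the fields $M'$ gives
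$$v_p\Big(\prod_{\xi\in\Xi}\frac{L'(\xi,0)}{\rho(\xi)}\Big)=\sum_{\xi\in\Xi}\big(\operatorname{len}\mathrm{Cl}_M^\xi-\operatorname{len}\mu_M^\xi\big)=\sum_{\xi\in\Xi}\operatorname{len}\mathrm{Sh}(\xi).\tag{7}$$

Let $\tau$ generate $G$. There is only one prime of $M$ above $p$, so $u^{\tau-1}$ is a unit. Write $u^{\tau-1}=\varepsilon^b$ in $U$, with $b\in\mathbb Z_{(p)}[G]$. Since $\xi(\tau)-1\in\mathcal O^\times$, we have $\operatorname{ind}z(\xi)=v_p(\xi(b))$. On the other hand, Fact 3.3.2 gives
$$\xi^{-1}(b)=\big(1-\xi(\tau)^{-1}\big)\big(N\mathfrak a-\xi(\mathfrak a)^{-1}\big)\frac{L'(\xi,0)}{\rho(\xi)} .$$
The first two factors are $p$-adic units, the second by (4). Take the product over $\Xi$, which is stable under inversion, and compare with (7). $\square$

### 4.4 The maximum principle

**Proposition 4.4.1**
*We have $\operatorname{len}\mathrm{Sh}(\kappa^k)=\operatorname{ind}z(\kappa^k)$.*

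*Proof:* Fix $\xi\in\Xi$, and let $J:\Lambda^{r+1}\to\Lambda^r$ represent the cohomology of $T(\xi\nu)$, as in 3.2(c). Regard $z=z(\xi\nu)\in\ker J$ as a vector in $\Lambda^{r+1}$. Let $\Delta\in\ker J$ be the vector of signed $r\times r$ minors of $J$.

At any point $\alpha$, the kernel of $J(\alpha)$ is saturated, and its cokernel is dual to $\mathrm{Sh}(\xi\nu_\alpha)$. Hence
$$\operatorname{ind}z(\xi\nu_\alpha)=\operatorname{ind}z(\alpha),\qquad\operatorname{len}\mathrm{Sh}(\xi\nu_\alpha)=\operatorname{ind}\Delta(\alpha).\tag{8}$$
Since $\mathrm{Sh}(\xi)$ is finite, $\Delta(0)\ne0$. So $J$ has rank $r$, and $z=f_\xi\Delta$ for some $f_\xi\in\operatorname{Frac}\Lambda$.

By (8) and Proposition 4.2.1, $|f_\xi(\alpha)|\le1$ for all but countably many $\alpha$ in the open unit disc. This forces $f_\xi\in\Lambda$. Indeed, if $f_\xi\neq0$, Weierstrass preparation writes it as a unit times $p^\mu a(s)/b(s)$, with $a$ and $b$ coprime distinguished polynomials. Approaching a root of $b$ would violate the bound, so $b=1$. Letting $|\alpha|\to1$ then shows that $\mu\ge0$.

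By (8) and Proposition 4.3.1, $\prod_{\xi\in\Xi}f_\xi(0)$ is a unit. So each $f_\xi$ is a unit of $\Lambda$. Now take $\xi=\chi$ and $\alpha=p$ in (8). $\square$

### 4.5 Connection with $L$-values

Put $T=T(\kappa^k)=T_k^*(1)$. For $z\in H^1(K,T)$, write $\langle z,c\rangle\in\mathcal O$ for the local Tate pairing at $p$ with the class $c$ of Proposition 4.1.1.

**Lemma 4.5.1** *Up to a unit of $\mathcal O$, $\langle z(\kappa^k),c\rangle$ equals $\Omega^{-k}L(\overline\psi^k,k)$.*

*Proof:* The point $\pi P_{\mathfrak f}$ is a conjugate of $P_{\mathfrak f}$. So the norm invariance of $\theta$ shows that $g_E$ satisfies the hypothesis of Proposition 4.1.1(3).

Let $P_n\in E[p^n]$ have parameter $\omega_n$. Then $g_E(P_n)$ is the norm of $\theta(P_n+P_{\mathfrak f})$ from $K(\mathfrak fp^n)$ to $K_n$, and $\theta(P_n+P_{\mathfrak f})$ is a conjugate of $\theta_{\mathfrak fp^n}$. So modulo $p^n$, the class $z_{\mathfrak fp}(\kappa^k)$ is a unit multiple of $\operatorname{cor}_{K_n/K}(g_E(P_n)\otimes1)$.

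There is one prime of $K_n$ above $p$. By the projection formula and local class field theory, the pairing of this corestriction with $c$ is, up to sign, the value of $c$ on the Artin symbol of $g_E(P_n)$. Apply Proposition 4.1.1(3), Fact 3.3.3 and (4), and let $n\to\infty$. We obtain
$$\langle z_{\mathfrak fp}(\kappa^k),c\rangle\,\mathcal O=\Omega^{-k}L_{\mathfrak f}(\overline\psi^k,k)\,\mathcal O.$$

Finally, passing from $z(\kappa^k)$ to $z_{\mathfrak fp}(\kappa^k)$ multiplies the left side by the nonzero number
$$\prod_{v\mid\mathfrak f,\ v\notin S}\big(1-\psi^k(v)^{-1}\big),$$
by (5). Passing from $L$ to $L_{\mathfrak f}$ multiplies the right side by the same number. Cancel it. $\square$

*Proof of Theorem 1.0.1:* Outside $S$ the local condition defining $H^1_f(K,A_k)$ is the unramified one. At the primes of $S\setminus\{p\}$ the local cohomology vanishes. At $p$, by Proposition 4.1.1, the condition is the image of the injection
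$$F/\mathcal O\longrightarrow H^1(F,A_k),\qquad a\longmapsto ac .$$
By Poitou–Tate duality, $ac$ comes from $H^1(G_S,A_k)$ exactly when $a$ annihilates the ideal $\mathfrak b=\langle H^1(G_S,T),c\rangle$. Therefore
$$\operatorname{len}H^1_f(K,A_k)=\operatorname{len}\mathrm{Sh}(\kappa^k)+\operatorname{len}\mathcal O/\mathfrak b .$$

If $\mathrm{Sh}(\kappa^k)$ is finite, then $H^1(G_S,T)$ is free of rank one by 3.2(c). By Proposition 4.4.1 the right side is then $v_p\langle z(\kappa^k),c\rangle$. If $\mathrm{Sh}(\kappa^k)$ is infinite, then $z(\kappa^k)=0$ by the same proposition, and the same conclusion holds. In both cases Lemma 4.5.1 gives
$$\operatorname{len}H^1_f(K,A_k)=v_p\big(\Omega^{-k}L(\overline\psi^k,k)\big).$$

The number $\Omega^{-k}L(\overline\psi^k,k)$ lies in $K$, by Fact 3.3.3. Its complex conjugate $\overline\Omega^{-k}L(\psi^k,k)$ has the same valuation, because $p$ is inert. Since $\#(\mathcal O/p)=p^2$, the theorem follows. $\square$
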